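\documentclass[aps,prl,amsfonts,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{Temperature-dependent and magnetic field driven disorder in doped quantum wells: exact relations for Coulomb-correlated centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a quantum well in which temperature and magnetic field move holes between doubly occupied acceptors and states bound to acceptors in the barrier. The Coulomb interaction between the centers is kept in full. For weak screening and small-angle scattering we show that the resistivity equals the electrostatic energy density of the disorder times a known constant $C$. At zero temperature it follows that $d\rho=C(H-H^*)\,dM$, where $M$ is the magnetization of the centers and $H^*$ does not depend on their concentration or positions. The field thus suppresses the disorder below $H^*$ and enhances it above $H^*$, although it never increases the number of charged centers. For random doping we prove that the high-field upturn is unavoidable and has a finite size in a macroscopic sample. At finite temperature we express the magnetoresistance through $M(H,T)$ and derive an inequality between the temperature and field derivatives of $\rho$. If the centers obey the third law of thermodynamics and $H^*$ is small and positive, $\rho(T)$ is non-monotonic and the negative magnetoresistance disappears at $T^*=g\mu_BH^*/\ln4$.
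\end{abstract}

\maketitle

\section{Introduction}

The low-temperature resistance of a doped semiconductor is largely set by its charged centers. Their positions are frozen but their charges are not, so the disorder itself can respond to temperature and magnetic field. The temperature effect was proposed for Si MOSFETs by Altshuler and Maslov \cite{Maslov} and later treated numerically \cite{Hormann}. The field effect was discussed in \cite{Pudalov,Kozub}. It rests on the Zeeman cost of a doubly occupied site, which is familiar from hopping transport \cite{Kurobe,Matveev}. It differs from mechanisms in which the field releases carriers \cite{Ganichev} or shifts a band in a fixed random potential \cite{Breunig}.

Agrinskaya, Berezovets and Kozub \cite{ABK} applied both ideas to GaAs/AlGaAs structures with Be in the wells and in the barriers, building on studies of more dilute samples \cite{Slow}. They found a strong negative magnetoresistance (MR) that turns upward in high fields and is gone by about 10~K. In their explanation the field removes doubly occupied $A^+$ centers, and fewer charged centers mean less disorder. This counting argument gives no upturn. It also leaves out the collective Coulomb effects, which those authors identify as important. Even the sign is not obvious, since in \cite{Kozub} the emptying of doubly occupied states was expected to {\it increase} the disorder. Correlations among charged dopants are known to affect the mobility strongly \cite{Efros,DasSarma,Sammon}, but they have been treated by approximate structure factors or by simulation.

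Here we treat these correlations exactly. We use the fact that in two dimensions the small-angle transport rate and the Coulomb energy are the same integral of the structure factor. The closest earlier idea known to us is that of Fisher and Langer \cite{FL}, who related the singular part of the resistivity of a magnet near its critical point to the magnetic energy. In our problem the whole impurity resistivity is an energy.

This gives, first, an exact relation between the temperature and field dependences of the disorder. Second, it gives the sign of the field effect for any arrangement of the impurities: the expectation of \cite{ABK} holds below a field $H^*$, and the opposite one holds above it. Third, it gives the magnitude of the MR in terms of the magnetization. Our statements about the disorder energy are exact within the model, except for those marked as using the third law. Their translation into resistivity needs the weak-scattering conditions stated below.

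\section{Model}

We take one thin well of area $L^2$, with periodic boundary conditions, in a medium with dielectric constant $\kappa$. We set $k_B=1$ and $h=g\mu_BH$. The centers are those of \cite{ABK}.

1) An acceptor $A^-$ in the barrier, at a distance $d$, can bind a hole in the well and form a $\tilde A^0$ center.

2) A neutral acceptor $A^0$ in the well can bind a second hole and form an $A^+$ center.

The number of holes shared among these sites is fixed, and $K$ is the number of $A^+$ centers. The states $A^0$ and $\tilde A^0$ are spin doublets, while $A^+$ and $A^-$ have no spin. The field acts only on the spins. Tunneling is assumed to establish equilibrium but is otherwise neglected, as is exchange between centers. The positions of the acceptors are arbitrary, and any other fixed charges may be present.

A hole on a site of type $\alpha=1,2$ forms a rigid isotropic cloud with Fourier transform $f_\alpha(q)$, $f_\alpha(0)=1$. A fixed charge at a distance $z$ from the well creates in the well the same potential as a planar cloud with transform $e^{-q|z|}$. For a barrier acceptor this is $f_0=e^{-qd}$. All movable charges lie in the well, so replacing the fixed charges by such clouds changes the energy only by a constant.

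Let $en({\bf r})$ be the total planar charge density obtained in this way. The potential energy of a hole in the well and the electrostatic energy of the disorder are
\begin{equation}\label{W}
\varphi_{\bf q}=\frac{2\pi e^2}{\kappa q}n_{\bf q},\qquad
W=\frac1{2L^2}\sum_{{\bf q}\ne0}\frac{2\pi e^2}{\kappa q}|n_{\bf q}|^2 .
\end{equation}
The term with ${\bf q}=0$ is constant and is dropped. In a large sample
\begin{equation}\label{w}
w\equiv\frac W{L^2}=\frac{e^2}{2\kappa}\int_0^\infty G(q)\,dq ,
\end{equation}
where $G(q)$ is the angular average of $|n_{\bf q}|^2/L^2$.

As in Onsager's treatment of Coulomb systems \cite{Onsager}, $W$ includes the self-energies of the clouds and is therefore nonnegative. The rest of the energy of a bound hole is a constant $\varepsilon_\alpha$, measured from the band edge. It consists of the kinetic and on-site energies minus the self-energy of the cloud. The impurity bands are thus broadened by the random Coulomb potential alone. Up to a constant, the energy without the Zeeman term is $W-\Delta K$, where
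\begin{equation}\label{Delta}
\Delta=\varepsilon_1-\varepsilon_2\equiv g\mu_BH^* .
\end{equation}
This quantity is a property of isolated centers and can have either sign.

Each transfer $\tilde A^0+A^0\to A^-+A^+$ removes two free spins. After summation over spins, the Gibbs weight of a charge configuration is proportional to
\begin{equation}\label{Gibbs}
e^{-(W+\lambda K)/T},\qquad
\lambda=2T\ln\Big(2\cosh\frac h{2T}\Big)-\Delta .
\end{equation}
The field-dependent part of $\lambda$ has the limits $h$ and $h^2/4T$ used in \cite{ABK}. In zero field there remains the spin entropy term $T\ln4$. The magnetic moment of the centers per unit area is
\begin{equation}\label{M}
M=\frac{g\mu_B}{L^2}(K_0-\langle K\rangle)\,t,\qquad t=\tanh\frac h{2T},
\end{equation}
where $2K_0$ is the number of spins at $K=0$.

Now consider a mobile hole with mass $m$ and wave number $k$, for which the slowly changing potential is static. The standard Born transport rate \cite{Ando}, averaged over directions, is
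\begin{equation}\label{Born}
\frac1\tau=\frac{m}{2\pi\hbar^3k^3}\int_0^{2k}\!
\frac{(2\pi e^2/\kappa)^2\,q^2\,G(q)\,dq}{(q+q_s)^2\sqrt{1-q^2/4k^2}} .
\end{equation}
Here $q_s$ describes screening by the mobile holes only. The nonlinear screening by the centers is contained in $G$.

Let the cloud radii, the distance $d$ and the spacing of the centers all be of order $a$, so that collective effects are strong. Let $T$, $h$ and $|\Delta|$ be at most of order $e^2/\kappa a$. We consider the limit
\begin{equation}\label{regime}
q_sa\ll1\ll ka .
\end{equation}
The Born parameter of a degenerate gas, $q_s/2k_F$, is then small. In Eq.~(\ref{Born}) we can put $q_s=0$, drop the square root and extend the integral to infinity. What remains is the integral in Eq.~(\ref{w}), so that
\begin{equation}\label{tau}
\frac1\tau=\frac{4\pi me^2}{\kappa\hbar^3k^3}\,w .
\end{equation}

To estimate the error, suppose that $G\lesssim a^{-2}(1+q^2a^2)^{-2}$, which corresponds to smooth clouds without long-range charge order. In units of $e^2/\kappa a^3$, the natural scale of $w$, the neglect of screening then costs $O[q_sa\ln(1/q_sa)]$. The other two steps cost $O[(ka)^{-2}]$. No expansion in the interaction between the centers has been made.

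For degenerate holes of density $p=k_F^2/2\pi$, the resistivity $\rho=m/pe^2\tau$ becomes
\begin{equation}\label{rho}
\rho=C\langle w\rangle,\qquad C=\frac{4\pi m^2}{\kappa\hbar^3k_F^3\,p}.
\end{equation}
Keeping $p$ and the number of bound holes separately fixed is consistent with Eq.~(\ref{regime}). Indeed, a shift of the Fermi level by $e^2/\kappa a$ moves a density of order $q_s/a$ into the band, which is much less than both $a^{-2}$ and $p$. Outside the limit (\ref{regime}), the relations below remain true for the model with $\rho/C$ read as the disorder energy $\langle w\rangle$.

\section{Discussion}

a) Temperature-dependent disorder.

We start with the scattering added by emptying one trap. Moving a hole from a site of type $\alpha$ to the band edge costs $\varepsilon=\delta W-\varepsilon_\alpha$, which is the depth of the trap in its actual surroundings. By Eq.~(\ref{tau}),
\begin{equation}\label{trap}
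\delta\frac1\tau=\frac{4\pi me^2}{\kappa\hbar^3k^3L^2}\,(\varepsilon+\varepsilon_\alpha).
\end{equation}
Within one impurity band the added rate is therefore linear in the depth, with a known slope. In the limit (\ref{regime}) this replaces the estimate $\tau^{-1}\propto\varepsilon^2$ of \cite{ABK}. The reason is that every such trap exposes the same charge, and only its interference with the surrounding potential varies.

We now turn to thermal equilibrium. Differentiation of Eq.~(\ref{Gibbs}) gives
\begin{align}
T\,\partial_h\langle W\rangle&=-t\Cov(W,K),\label{dh}\\
T^2\partial_T\langle W\rangle&=\Var W+(ht-\Delta)\Cov(W,K).\label{dT}
\end{align}
Eliminating the covariance, we obtain
\begin{equation}\label{FD}
T\frac{\partial\rho}{\partial T}+\Big(H-\frac{H^*}{t}\Big)\frac{\partial\rho}{\partial H}
=\frac{C\Var W}{L^2T}\ge0 .
\end{equation}
The inequality is strict unless all configurations have the same $W$. The right-hand side equals $L^2\langle\delta\rho^2\rangle/CT$. Thus the two derivatives also fix the total power of the noise that the centers produce in the direction-averaged resistivity. This is an analogue of the energy-fluctuation noise of \cite{Voss}.

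In weak fields write $\rho=\rho_0(T)+\beta(T)H^2$. Then Eq.~(\ref{FD}) becomes
\begin{equation}\label{ineq}
\frac{d\rho_0}{dT}\ge\frac{4H^*}{g\mu_B}\,\beta .
\end{equation}
For $H^*>0$, a disorder that decreases on heating must therefore give a negative weak-field MR. Wherever this MR is zero or positive, heating increases the disorder.

To go further, let $E=W+\lambda K$ and let $S$ be the entropy of the charge distribution (\ref{Gibbs}). Define
\begin{equation}\label{defs}
\chi=\frac{\Var K}{T},\quad c=\frac{\Var E}{T^2},\quad s=\frac{\Cov(E,K)}{T^2\chi}.
\end{equation}
Here $c$ is the heat capacity of the charges at fixed $\lambda$. Since $\partial_\lambda\langle K\rangle=-\chi$ and $\partial_\lambda S=-\Cov(E,K)/T^2$, the quantity $s=(\partial S/\partial\langle K\rangle)_T$ is the configurational entropy per transferred hole. Substituting $W=E-\lambda K$ into Eqs.~(\ref{dh}) and (\ref{dT}), we find
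\begin{align}
\partial_h\langle W\rangle&=t\chi\,(\lambda-Ts),\label{sign}\\
\partial_T\langle W\rangle|_{H=0}&=\lambda\chi\ln4+c-(2\lambda+\Delta)s\chi .\label{slope}
\end{align}

At this point we introduce an assumption, referred to as (N). For a macroscopic sample and $\lambda$ near zero, we assume that $s\to0$ and $c/L^2\to0$ as $T\to0$, while $\chi/L^2$ tends to a positive limit. This is Nernst's law for overlapping impurity bands. We do not prove it for the Coulomb glass.

As functions of $\lambda$ and $T$, the quantities (\ref{defs}) do not depend on $\Delta$. For small enough $\Delta>0$, the whole range $T\lesssim\Delta$ therefore lies in the regime described by (N). Equation~(\ref{slope}) then gives
\begin{equation}
\frac{d\rho_0}{dT}\Big|_{T\to0}=-\frac{C\chi}{L^2}\,\Delta\ln4<0 .
\end{equation}
By Eq.~(\ref{sign}), $\beta$ has the sign of $T(\ln4-s)-\Delta$. It changes from negative to positive at
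\begin{equation}\label{Tstar}
T^*=\frac{g\mu_BH^*}{\ln4},
\end{equation}
with a relative correction of order $s$. At that temperature $d\rho_0/dT>0$ by Eq.~(\ref{ineq}). Hence, under (N), the conductance first rises, passes through a maximum below $T^*$, and then falls. Neither phonons nor a change of the carrier density are involved.

A solvable example is a set of distant pairs of sites, each holding one transferable hole, in the field of fixed charges. Let a transfer within a pair change $W$ by $y$. Let the density $P$ of pairs per unit area and unit $y$ be constant over a wide range around $y=0$. Integrating $Py/(e^{(y+\lambda)/T}+1)$ over $y$ gives
\begin{equation}\label{pairs}
\rho={\rm const}+\frac{CP}{2}\Big(\lambda^2+\frac{\pi^2T^2}{3}\Big).
\end{equation}
Here (N) holds with $s=0$. The conductance is largest at $T=\Delta\ln4/(\ln^24+\pi^2/3)\approx0.37\,T^*$.

\medskip
b) Magnetic field driven disorder.

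At $T=0$ the centers minimize $W+\lambda K$ with $\lambda=g\mu_B(H-H^*)$. Let $(W_1,K_1)$ and $(W_2,K_2)$ describe ground states in fields $0<H_1<H_2$. Each is an admissible trial state in the other field, so
\begin{equation}
\lambda_1(K_1-K_2)\le W_2-W_1\le\lambda_2(K_1-K_2).
\end{equation}
Since $\lambda_1<\lambda_2$, this requires $K_2\le K_1$, that is, $M_2\ge M_1$. If $M_2=M_1$, then $\rho_2=\rho_1$. Otherwise Eqs.~(\ref{M}) and (\ref{rho}) give
\begin{equation}\label{sandwich}
H_1-H^*\le\frac{\rho_2-\rho_1}{C(M_2-M_1)}\le H_2-H^* .
\end{equation}
In differential form,
\begin{equation}\label{main}
d\rho=C\,(H-H^*)\,dM,\qquad dM\ge0 .
\end{equation}

This is our main result, and it does not use (N). The resistance is nonincreasing below $H^*$ and nondecreasing above it. On either side it changes wherever the magnetization does. The concentration, the compensation and the positions of the impurities affect $M(H)$, but they do not affect $H^*$. If $H^*\le0$, there is no negative MR at $T=0$, even though the field removes charged centers.

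The interpretation is simple. Below $H^*$ the level difference $\Delta$ forces more holes onto $A^+$ centers than electrostatics would choose. At $H^*$ the Zeeman energy cancels this bias, and the holes take the arrangement that screens best. A stronger field empties $A^+$ centers that were screening other charges.

Part of the result survives in a glass that fails to reach its ground state. A spontaneous rearrangement at $T=0$ lowers $W+\lambda K$, so that
\begin{equation}
\delta\rho\le C(H-H^*)\,\delta M .
\end{equation}
Below $H^*$, every relaxation step that raises the magnetization lowers the resistance.

At finite temperature the mean energy per unit area is $u=\langle w\rangle-\Delta\langle K\rangle/L^2-HM$. We apply the Maxwell relation $\partial_Hu=T\partial_TM-M$ and eliminate $\langle K\rangle$ with Eq.~(\ref{M}). The result is
\begin{equation}\label{finiteT}
\frac1C\frac{\partial\rho}{\partial H}
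=H\frac{\partial M}{\partial H}+T\frac{\partial M}{\partial T}
-H^*\frac{\partial}{\partial H}\frac Mt .
\end{equation}
Thus the magnetization and the single constant $H^*$ determine the MR at every temperature, however strong the correlations are.

By Eq.~(\ref{sign}), $d\langle W\rangle=-\lambda\,d\langle K\rangle+T\,dS$ at fixed $T$. Also $0\le S\le N_{\rm tot}L^2\ln2$, where $N_{\rm tot}$ is the sheet density of all sites. Hence $\rho$ still falls with field for $\lambda<0$ and rises for $\lambda>0$, up to deviations of at most $CTN_{\rm tot}\ln2$.

The exact condition for an extremum at $H>0$ is $\lambda=Ts$. Under (N) and for small $\Delta>0$ we may drop $s$, and the minimum follows the parameter-free curve
\begin{equation}\label{line}
\frac{H_{\min}(T)}{H^*}=\frac{T}{T^*\ln2}\,\arcosh\big(2^{\,T^*/T-1}\big).
\end{equation}
On heating, the minimum moves to lower fields and reaches $H=0$ at $T^*$.

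\medskip
c) Magnitude of the effect for random doping.

Equation~(\ref{main}) would allow $\rho$ to stay constant on one side of $H^*$. We now prove that for random doping both branches have a finite size as $L\to\infty$. We work at $T=0$ and do not use (N).

Place $NL^2$ acceptors in the well and $NL^2$ in the barrier, independently and uniformly. Let them share $NL^2$ transferable holes, with no other random charges. Denote by $V_{\alpha\beta}(r)$ the interaction of two positive clouds $f_\alpha$ and $f_\beta$, where $\alpha,\beta=0,1,2$. We assume that $f_\alpha(q)>0$, and that $V_{\alpha\beta}$ is continuous and equals $e^2/\kappa r+O(r^{-3})$ at large $r$. We also assume $f_1\ne f_0$, which only says that a $\tilde A^0$ center creates some potential.

The states with an empty ($K=0$) and a full ($K=NL^2$) upper Hubbard band are unique. We call them reference states. By Eq.~(\ref{w}), their energy densities averaged over positions are
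\begin{align}
w_e&=\frac{e^2N}{2\kappa}\int_0^\infty(f_1-f_0)^2\,dq,\nonumber\\
w_f&=\frac{e^2N}{2\kappa}\int_0^\infty(f_2^2+f_0^2)\,dq .
\end{align}
Let $\bar w(\lambda)$ be the ground-state value of $w$, averaged in the same way. We claim that for $L\to\infty$
\begin{gather}
\bar w(0)\le\min(w_e,w_f)-\eta,\label{gap}\\
\lim_{\lambda\to+\infty}\bar w=w_e,\qquad
\lim_{\lambda\to-\infty}\bar w=w_f,\label{ends}
\end{gather}
where $\eta>0$ does not depend on $L$.

First, for each reference state we find a finite cluster in which one transfer lowers $W$. For the empty band, put $j$ centers $\tilde A^0$ at the origin. Move a hole from one further $\tilde A^0$ at ${\bf R}$ to an $A^0$ at ${\bf r}$. The change of $W$ is a term independent of $j$ plus
\begin{equation}
j\,[U_2(r)-U_1(R)],\qquad U_\alpha=V_{\alpha1}-V_{\alpha0}.
\end{equation}
Both $U_\alpha$ are $O(r^{-3})$, and their integrals over the plane are equal because $f_1(0)=f_2(0)$. Suppose the bracket were never negative. Sending $r$ or $R$ to infinity would give $U_2\ge0\ge U_1$. Equality of the integrals would then force $U_1\equiv0$, that is, $f_1=f_0$. So the bracket is negative for some $r$ and $R$, and for large $j$ the transfer lowers $W$.

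For the full band, put $j+1$ centers $A^+$ at the origin and move one hole to an $A^-$ at ${\bf R}$. The coefficient of $j$ is now $V_{12}(R)-V_{22}(0)$, which is negative for large $R$. In both cases, by continuity, $\delta W\le-2\gamma$ for some $\gamma>0$ and for all positions within a small tolerance of those described.

Next, divide the sample into squares of side $\ell$. Call a square good if it contains such a cluster at its center and no other acceptor. At fixed $\ell$, the probability of this tends to some $P_g>0$ as $L\to\infty$.

Given that a square is good, the remaining acceptors are uniformly distributed outside it, and $\delta W$ is linear in their charges. Their positive and negative clouds have the same mean density as $L\to\infty$. The $1/r$ terms therefore cancel, and their mean contribution to $\delta W$ is $O(1/\ell)$. We fix $\ell$ so large that this contribution is less than $\gamma$.

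As a trial state, make the transfer in each good square independently with probability $x$. Since $W$ is quadratic, its change is the sum of the individual changes and of the pair interactions between transfers. Each transfer is neutral, so the pair interactions decay at least as the inverse cube of the distance. Their absolute values sum to at most a constant $B$ per square. The mean change of $W$ per square is thus at most
\begin{equation}
-xP_g\gamma+x^2B,
\end{equation}
which is negative for small $x$. At $\lambda=0$ the ground state minimizes $W$ itself, and Eq.~(\ref{gap}) follows.

To prove Eq.~(\ref{ends}), take the reference state favored by the sign of $\lambda$, with energy $W_r$. Let the ground state differ from it by $K'$ transfers, which change the density by $\delta n$. Minimality gives $W+|\lambda|K'\le W_r$. Hence $W\le W_r$ and $K'\le W_r/|\lambda|$.

For a lower bound, split the reference density into parts $n_<$ and $n_>$ with wave numbers below and above some $q_0$. Then
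\begin{align}
W&=W[n_>]+W[n_<+\delta n]+\int\varphi_>\,\delta n\,d^2r\nonumber\\
&\ge W[n_>]-\Big(2K'\sum_i\varphi_{>,i}^2\Big)^{1/2}.
\end{align}
Here $\varphi_{>,i}$ is the potential of $n_>$ averaged over the hole cloud of site $i$. We have used the positivity of $W$ and the Schwarz inequality on the $2K'$ sites that change.

In a reference state the mean of $G$ is at most $2N$, so the mean of $W_r-W[n_>]$ is $O(q_0L^2)$. The mean of $\sum_i\varphi_{>,i}^2$ is $O(L^2)$ at fixed $q_0$, because the positions are independent and the long wavelengths are removed. Averaging and using the Schwarz inequality again, we find that $\bar w$ lies below its reference value by at most $O(q_0)+B'(q_0)|\lambda|^{-1/2}$, with $B'$ independent of $L$. Letting $|\lambda|\to\infty$ and then $q_0\to0$ proves Eq.~(\ref{ends}).

Thus for every $H^*\ge0$ the averaged resistivity rises above $H^*$ by a total of at least $C\eta$, even without compensation. For all sufficiently large $H^*$ it also falls by a finite amount below $H^*$, with
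\begin{equation}
\frac{\rho(H^*)}{\rho(0)}<\frac{w_e}{w_f}.
\end{equation}
For example, if $f_1=f_2=e^{-qb}$, the right-hand side is $(d-b)^2/(d+b)^2$. For $b=d/2$ the resistance then drops more than ninefold.

\medskip
d) Relation to experiment.

One mechanism now gives the three features of the MR reported in \cite{ABK}: a decrease in moderate fields, an upturn in high fields, and a change to positive MR on heating. However, those samples have resistances of $10^5$--$10^6\,\Omega$ per square at 4~K and lie outside the limit (\ref{regime}). For them the model describes the disorder energy, and Eq.~(\ref{rho}) should not be used quantitatively. We have also neglected orbital effects, the finite thickness of the well and of the doped layers, and the activation of carriers. In particular, we do not derive the feature seen near 100~K, nor the field-driven metal-insulator transition suggested in \cite{ABK}.

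We expect Eqs.~(\ref{Tstar}) and (\ref{line}) to be less sensitive to the transport mechanism. By Eq.~(\ref{Gibbs}), the mean of any function of the occupations depends on $H$ only through $\lambda$. If its minimum lies at $\lambda_0+o(T)$, both equations hold with $H^*$ replaced by the position of that minimum at $T=0$. Numerically, Eq.~(\ref{Tstar}) reads $gH^*/T^*\approx2.1$~T/K. A value $T^*\approx10$~K then corresponds to $gH^*\approx21$~T, which is compatible with an upturn below 15~T if $g\gtrsim1.4$. This temperature is also well below the Coulomb scale $e^2N^{1/2}/\kappa\approx80$~K of the most heavily doped sample. This is a check of scales and not a fit.

\section{Conclusions}

For weakly screened small-angle scattering in a quantum well, the resistivity measures the electrostatic energy of the charged centers. Temperature-dependent and magnetic field driven disorder can therefore be treated thermodynamically, with no approximation for the Coulomb correlations. At zero temperature the sign of the field effect is that of $H-H^*$, and for random doping the upturn above $H^*$ is unavoidable. At any temperature the MR follows from the magnetization by Eq.~(\ref{finiteT}), and it is tied to the temperature coefficient and to the noise by Eq.~(\ref{FD}). With the third law as an additional assumption, one obtains a non-monotonic $\rho(T)$ and the curve (\ref{line}) for the resistance minimum, which can be tested by transport measurements alone.

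\end{document}
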